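\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\bf The Mott glass phase in the disordered quantum rotor model}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the particle--hole symmetric quantum rotor model on $\Z^d$ with bounded random charging energies and Josephson couplings. We prove that for $d\ge2$ it has a Mott glass phase, which is insulating, gapless and yet incompressible. Whenever the averaged ground-state correlations decay exponentially in space, the compressibility at temperature $T$ is at most $\exp(-T^{-1/2+o(1)})$ and the density added by a chemical potential $\mu$ is at most $\exp(-\mu^{-1+o(1)})$. We also show that both exponents are attained if the disorder permits superfluid regions. Furthermore, for chains with a power-law distribution of weak links we prove that, outside the insulating phase, correlations cannot decay faster than a power fixed by this distribution.
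\end{abstract}

\section{Introduction}
A system of lattice bosons is called insulating if the one-particle density matrix of its ground state decays exponentially. Insulators are classified by their response to a chemical potential. A Mott insulator has a gap for adding a particle and is therefore incompressible. A Bose glass \cite{GS88,FWGF89} is gapless and compressible. The third type, a gapless phase whose compressibility nevertheless vanishes, is called a Mott glass \cite{GLO01}. It is expected when the disorder preserves the symmetry between particles and holes \cite{AKPR04,PS04,WM08}, and it has been reported in simulations \cite{PS04,RH07,MSY14} and in a doped quantum magnet \cite{Yu12}. A rare-region argument, given by Roscilde and Haas \cite{RH07} for a spin model, predicts a compressibility of order $\exp(-bT^{-1/2})$ at temperature $T$ and an added density of order $\exp(-b'/\mu)$ at chemical potential $\mu$.

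Our subject is the standard model for this phase, the quantum rotor model of a Josephson junction array with random charging energies and couplings. The rare-region argument treats large superfluid regions as independent grains. It therefore gives no upper bound. It does not give a lower bound either, since cutting out a grain costs a surface energy much larger than the energies in question. The closest rigorous result known to us is that of Klein and Perez \cite{KP92}, who proved almost sure exponential decay in space at weak coupling, see Appendix~\ref{app:KP}. For continuum bosons in a Poisson potential, condensation and its absence have been studied in \cite{SYZ12,KPS19,BKPS26}. We are not aware of a proof of the existence of a Mott glass, or of the two laws above.

Our strategy is taken from the work of Kerner, Pechmann and Spitzer \cite{KPS19} on the Luttinger--Sy model, in which impenetrable impurities cut the line into intervals. They estimate energies interval by interval, with errors that depend on the interval and not on the whole system. The global behavior then follows from the statistics of the large intervals and from a trial state that spreads the particles over many of them. The rotor model has no impenetrable walls, so we construct random cells with nearly impenetrable ones. A cell of volume $V$ accepts no particle below an energy of order $1/V$, and large cells are rare. This yields incompressibility throughout the insulating phase, with no smallness assumption, see Theorem~\ref{thm:upper}. A trial state with one particle in each of many rare grains gives lower bounds with the same exponents, see Theorem~\ref{thm:lower}. The existence of the Mott glass is Theorem~\ref{thm:exist}. Our upper and lower bounds differ by a logarithmic factor in the exponent, and we do not prove that every distribution of the disorder produces a Mott glass for some coupling strength.

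In one dimension the weakest couplings themselves can serve as walls. It has been debated whether they can replace the universal Kosterlitz--Thouless transition by one with a non-universal exponent \cite{AKPR04,HV12,PPS14,YPPS16}. As a further application we prove, in terms of the correlation exponent, the inequality on which this scenario rests, see Theorem~\ref{thm:links}.

\section{The model}
Let $d\ge1$. We attach charging energies $U_x$ to the sites and couplings $J_{xy}$ to the nearest-neighbor bonds of $\Z^d$. The two families are independent, each is i.i.d., and
\begin{equation}
0<U_-\le U_x\le U_+<\infty\,,\qquad 0\le J_{xy}\le J_+<\infty\,.
\end{equation}
For a finite set $\Lambda\subset\Z^d$ the Hamiltonian on $\mathrm L^2((\R/2\pi\Z)^\Lambda)$ is
\begin{equation}
H_\Lambda:=\sum_{x\in\Lambda}\frac{U_x}{2}\,n_x^2-\sum_{\{x,y\}\subset\Lambda}J_{xy}\cos(\theta_x-\theta_y)\,,\qquad n_x:=-\ii\partial_{\theta_x}\,.
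\end{equation}
Here $n_x$ is the deviation of the particle number from a large integer filling, and $\theta\mapsto-\theta$ is the particle--hole symmetry. The charge $N:=\sum_xn_x$ commutes with $H_\Lambda$. We write $E_\Lambda(N)$ for the lowest energy at charge $N$. The ground state is unique and positive, so it has charge zero.

By the Feynman--Kac formula, the Gibbs state at inverse temperature $\beta$ is described by paths $\theta_x(t)$, $t\in\R/\beta\Z$. They are independent Brownian loops on the circle, with variance $U_x$ per unit time, weighted by $\exp\int\sum J_{xy}\cos(\theta_x(t)-\theta_y(t))\ud t$. We denote expectations by $\langle\cdot\rangle^\beta_\Lambda$. The value $\beta=\infty$ stands for the ground state, with time axis $\R$. The two-point function is
\begin{equation}
G^\beta_\Lambda(x,s;y,t):=\big\langle\cos(\theta_x(s)-\theta_y(t))\big\rangle^\beta_\Lambda\,,
\end{equation}
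and we set it to zero if $y\notin\Lambda$. For $0\le t\le\beta<\infty$ one has
\[
G^\beta_\Lambda(x,t;y,0)=\tr\big(\e^{-(\beta-t)H_\Lambda}\e^{-\ii\theta_x}\e^{-tH_\Lambda}\e^{\ii\theta_y}\big)\big/\tr\e^{-\beta H_\Lambda}\,.
\]
In particular, $G$ at equal times is the one-particle density matrix. We call the model \emph{insulating} if there are $C,m>0$ such that
\begin{equation}\label{insulating}
\E\,G^\infty_\Lambda(x,s;y,t)\le C\e^{-m|x-y|}\qquad\text{for all }\Lambda,x,y,s,t\,.
\end{equation}
Further notation is collected in Appendix~\ref{app:notation}.

The following deterministic facts are consequences of classical correlation inequalities. They are proved in Appendix~\ref{app:misc}.

\begin{lemma}[Correlation inequalities]\label{lem:ineq}
Let $\Lambda$ be finite and $0<\beta\le\infty$.
\begin{enumerate}[(i)]
\item For integers $m_j$, the expectation of $\cos\sum_jm_j\theta_{x_j}(t_j)$ is non-negative. It does not decrease if a coupling is increased, a charging energy is decreased, a site is added, or two sites are identified.
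\item For $x\in S\subset\Lambda$ and $y\in\Lambda$,
\begin{equation}\label{SL}
G^\beta_\Lambda(x,s;y,t)\le G^\beta_S(x,s;y,t)+\sum_{\substack{(u,v)\in\partial S\\ v\in\Lambda}}J_{uv}\int G^\beta_S(x,s;u,r)\,G^\beta_\Lambda(v,r;y,t)\ud r\,.
\end{equation}
\item One has
\begin{equation}\label{MS}
G^\beta_\Lambda(x,s;y,t)\le\exp\Big(-\frac{U_-|s-t|}{4|\Lambda|}\Big)\,,\qquad\text{hence}\quad\int G^\beta_\Lambda(x,s;y,t)\ud t\le\frac{8|\Lambda|}{U_-}\,.
\end{equation}
\item For $\beta<\infty$ and $-\beta/2\le t\le\beta/2$,
\[
G^\beta_\Lambda(x,0;y,t)\le G^\infty_\Lambda(x,0;y,t)+2|\Lambda|\exp\big(-U_-\beta/(12|\Lambda|)\big)\,.
\]
\item For space-time points $a,a',b,b'$,
\[
\big|\langle\sin(\theta_a-\theta_{a'})\sin(\theta_b-\theta_{b'})\rangle\big|\le G(a;b)+G(a;b')+G(a';b)+G(a';b')\,.
\]
\item For space-time points $a,b$ and $N\in\mathbb N$, one has $\langle\cos N(\theta_a-\theta_b)\rangle\le N!\,G(a;b)^N$.
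\item For $\beta<\infty$, the charge fluctuation $\langle N^2\rangle^\beta_\Lambda$ is non-decreasing in every coupling.
\end{enumerate}
\end{lemma}

We first show that \eqref{insulating} is a condition on a single finite box. Let
\begin{equation}
F^\beta_L(x):=\sum_{(u,v)\in\partial B_L(x)}\int G^\beta_{B_L(x)}(x,0;u,t)\ud t\,.
\end{equation}
This quantity depends only on the disorder inside $B_L(x)$. From \eqref{SL} with $S=B_L(x)\cap\Lambda$ and from Lemma~\ref{lem:ineq}(i) we obtain, for every $\Lambda$,
\begin{equation}\label{onebox}
G^\beta_\Lambda(x,s;y,t)\le J_+F^\beta_L(x)\qquad\text{if }|x-y|>L\,.
\end{equation}

\begin{lemma}[Finite-size criterion]\label{lem:fs}
There is a constant $A=A(d,U_-,J_+)$ such that $\varphi^\beta_L:=AL^{2d}\,\E F^\beta_L(0)$ has the following property. If $\varphi^\beta_L\le\e^{-a}$ for some $L\ge1$ and $a>0$, then
\begin{equation}\label{fsdecay}
\E\,G^\beta_\Lambda(x,s;y,t)\le\exp\big(-a|x-y|/(6L)\big)\qquad\text{whenever }|x-y|>L\,.
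\end{equation}
The model is insulating if and only if $\varphi^\infty_L<1$ for some $L$. In this case $\E F^\infty_L(0)\le C\e^{-mL/2}$ for all $L$.
\end{lemma}
\begin{proof}
Let $B:=B_{2L+2}(0)$ and $|u|=2L+2$. We apply \eqref{SL} to $G^\beta_B(0,0;u,t)$ first with $S=B_L(0)$ and then, from the other end, with $S=B_L(u)\cap B$. The second step is allowed since the outer neighbors of $B_L(0)$ lie outside $B_L(u)$. We integrate over $t$ and use \eqref{MS} for the factor in the middle. This gives
\[
\int G^\beta_B(0,0;u,t)\ud t\le J_+^2\,F^\beta_L(0)\,F^\beta_L(u)\,\frac{8|B|}{U_-}\,.
\]
The boxes $B_L(0)$ and $B_L(u)$ are disjoint, so $\E F^\beta_{2L+2}(0)\le A_0L^{2d}(\E F^\beta_L(0))^2$ with $A_0=A_0(d,U_-,J_+)$. With $A:=\max\{4^{2d}A_0,J_+\}$ we obtain $\varphi^\beta_{2L+2}\le(\varphi^\beta_L)^2$. Hence $\varphi^\beta_{L_k}\le\exp(-a2^k)$ for $L_k:=2^k(L+2)-2$. Choose the largest $k$ with $L_k<|x-y|$. Then $|x-y|\le 6L2^k$, and \eqref{fsdecay} follows from \eqref{onebox}.

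Conversely, \eqref{insulating} and \eqref{MS} bound the expectation of the integrand of $F^\infty_L(0)$ by $C\e^{-2mL/3}\exp(-c|t|/L^d)$. Hence $\E F^\infty_L(0)\le C\e^{-mL/2}$, and $\varphi_L^\infty\to0$.
\end{proof}

For the rest of this section we assume that the model is insulating. We now construct the cells. Let $\tau$ be large and
\begin{equation}
L:=\lceil 60\,m^{-1}\ln\tau\rceil\,,\qquad \tau\le\beta\le\infty\,.
\end{equation}
By Lemma~\ref{lem:ineq}(iv), $F^\beta_L\le F^\infty_L+\e^{-\sqrt\tau}$ for large $\tau$. Lemma~\ref{lem:fs} therefore gives $\E F^\beta_L(0)\le\e^{-mL/3}$ and $\varphi^\beta_L\le\e^{-mL/4}$, and consequently
\begin{equation}\label{space}
\E\,G^\beta_\Lambda(x,s;y,t)\le\e^{-m|x-y|/24}\qquad\text{if }|x-y|>L\,.
\end{equation}

We tile $\Z^d$ with the cubes $Li+\{0,\dots,L-1\}^d$, $i\in\Z^d$. By the distance of two cubes we mean that of their indices. A cube is \emph{bad} if $F^\beta_L(u)>\e^{-mL/6}$ for one of its sites $u$. By Markov's inequality this has probability at most $\e^{-mL/7}$. Cubes at mutual distance at least $3$ are bad independently of each other.

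For a site $x$, let $\mathcal C(x)$ consist of the cube containing $x$ and of all bad cubes that can be reached from it through bad cubes by steps of length at most $2$. The \emph{cell} $S(x)$ is the union of all cubes within distance $2$ of $\mathcal C(x)$. If $(u,v)\in\partial S(x)$, then the cube of $u$ has distance exactly $2$ from $\mathcal C(x)$. It is therefore not bad, and $|u-x|>L$. By \eqref{onebox} the walls of the cell are nearly impenetrable:
\begin{equation}\label{wall}
G^\beta_\Lambda(x,s;u,r)\le J_+\e^{-mL/6}\le J_+\tau^{-10}\qquad\text{for }(u,v)\in\partial S(x)\text{ and all }\Lambda\,.
\end{equation}

We call $x$ \emph{$k$-regular} if $\mathcal C(x)$ contains at most $k$ cubes. If $x$ is not $k$-regular, then the cube of $x$ and $k$ bad cubes form a set which is connected by steps of length at most $2$. There are at most $C^k$ candidates for this set. In each of them, at least $k/3^d$ of the $k$ cubes have mutual distance at least $3$. Hence, for large $\tau$,
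\begin{equation}\label{irregular}
\P(x\text{ is not $k$-regular})\le\e^{-ckL}\,,\qquad k\ge1\,.
\end{equation}
The cell of a $k$-regular site has volume at most $V_k:=(5L)^dk$. We associate with it the energy
\begin{equation}
\varepsilon_k:=\frac{U_-}{16V_k}\,.
\end{equation}

\begin{lemma}[Decay in small cells]\label{lem:cell}
Let $\tau$ be large, $1\le k\le\tau$, $R>0$ and $j:=\lceil\varepsilon_kR\rceil$. Let $\widetilde G$ be the two-point function in $\Lambda$ after an arbitrary set of couplings has been replaced by zero. Suppose that each site of $\Lambda\cap B_{3kLj}(x)$ is $k$-regular for the original couplings or isolated for the new ones. Then
\[
\widetilde G(x,s;y,t)\le3\,\e^{-\varepsilon_kR}\qquad\text{for all $y$ and all }|s-t|\ge R\,.
\]
\end{lemma}
\begin{proof}
We fix $(y,t)$, write $\varepsilon=\varepsilon_k$, and set
\[
W(z):=\sup_r\,\e^{\varepsilon\min\{|r-t|,R\}}\,\widetilde G(z,r;y,t)\le\e^{\varepsilon R}\,.
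\]
If $z$ is isolated, then $W(z)\le1$ by \eqref{MS} for a single site.

If $z$ is $k$-regular, we apply \eqref{SL} with $S=S(z)\cap\Lambda$. By Lemma~\ref{lem:ineq}(i) we may bound the factors $\widetilde G_S$ by $G^\beta_S$. According to \eqref{MS}, the first term contributes at most $1$ to $W(z)$. For $(u,v)\in\partial S(z)$, the geometric mean of \eqref{MS} and \eqref{wall} gives
\[
G^\beta_S(z,r;u,r')\le J_+^{1/2}\,\tau^{-5}\,\e^{-2\varepsilon|r-r'|}\,.
\]
There are at most $2dV_k$ such pairs, and they satisfy $|v-z|\le3kL$. The weight in the definition of $W$ changes by at most a factor $\e^{\varepsilon|r-r'|}$ between $r$ and $r'$. Since $V_k\le\tau^2$, we conclude that for large $\tau$
\[
W(z)\le1+C\tau^{-5}V_k^2\max_{|v-z|\le3kL}W(v)\le1+\e^{-1}\max_{|v-z|\le3kL}W(v)\,.
\]
After $j$ iterations, $W(x)\le2+\e^{-j}\e^{\varepsilon R}\le3$.
\end{proof}

Balancing the energy of a cell against its probability yields the main estimate of this section.

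\begin{theorem}[Decay in imaginary time]\label{thm:time}
Assume that the model is insulating. Then, for large $\tau$, for $2\tau\le\beta\le\infty$ and $|s-t|\ge\tau$, and for all $\Lambda,x,y$,
\begin{equation}
\E\,G^\beta_\Lambda(x,s;y,t)\le\exp\big(-c\,\tau^{1/2}(\ln\tau)^{-(d-1)/2}\big)\,.
\end{equation}
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:cell} with $R=\tau$, with $k=\lceil\tau^{1/2}L^{-(d+1)/2}\rceil$, and with the original couplings. The box $B_{3kLj}(x)$ has at most $\tau^{2d}$ sites. By \eqref{irregular} the expectation is thus at most $3\e^{-\varepsilon_k\tau}+\tau^{2d}\e^{-ckL}$. Both $\varepsilon_k\tau$ and $kL$ are of order $\tau^{1/2}L^{-(d-1)/2}$.
\end{proof}

\section{Main results}
For $\mu>0$ let $N_\Lambda(\mu)$ be the smallest minimizer of $N\mapsto E_\Lambda(N)-\mu N$. We define the added density at zero temperature, the compressibility at temperature $T=1/\beta$, and the ground-state autocorrelation by
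\begin{equation}
\rho_\Lambda(\mu):=\frac{\E N_\Lambda(\mu)}{|\Lambda|}\,,\qquad
\kappa_\Lambda(T):=\frac{\beta\,\E\langle N^2\rangle^\beta_\Lambda}{|\Lambda|}\,,\qquad
a_\Lambda(t):=\frac1{|\Lambda|}\sum_{x\in\Lambda}\E\,G^\infty_\Lambda(x,t;x,0)\,.
\end{equation}
Thermodynamic limits are taken along $\Lambda=B_M(0)$, $M\to\infty$. We say that the model is a \emph{Mott glass} if it has the following three properties:
\begin{itemize}
\item it is insulating;
\item it is gapless, that is, $E_\Lambda(1)-E_\Lambda(0)\to0$ almost surely;
\item it is incompressible, that is, $\limsup_\Lambda\rho_\Lambda(\mu)/\mu\to0$ as $\mu\searrow0$ and $\limsup_\Lambda\kappa_\Lambda(T)\to0$ as $T\searrow0$.
\end{itemize}
The energy gain $\gamma(\mu):=E_\Lambda(0)-\min_N(E_\Lambda(N)-\mu N)$ is non-negative. Inserting $N=N_\Lambda(\mu)$ shows that
\begin{equation}\label{gain}
\gamma(\mu)\le\mu N_\Lambda(\mu)\le\gamma(2\mu)\,.
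\end{equation}

\begin{theorem}[Incompressibility]\label{thm:upper}
Let $d\ge1$ and assume that the model is insulating. Then there is a $c>0$ such that, for all sufficiently large $t$, all sufficiently small $T$ and $\mu$, and all $\Lambda$,
\begin{align}
a_\Lambda(t)&\le\exp\big(-c\,t^{1/2}(\ln t)^{-(d-1)/2}\big)\,,\label{upa}\\
\kappa_\Lambda(T)&\le\exp\big(-c\,T^{-1/2}|\ln T|^{-(d-1)/2}\big)\,,\label{upk}\\
\rho_\Lambda(\mu)&\le\exp\big(-c\,\mu^{-1}|\ln\mu|^{-(d-1)}\big)\,.\label{upr}
\end{align}
\end{theorem}
\begin{proof}
Inequality \eqref{upa} is contained in Theorem~\ref{thm:time}.

We next prove \eqref{upr}. We construct the cells with $\tau=1/\mu$ and $\beta=\infty$, and we take $k:=\lfloor U_-/(32(5L)^d\mu)\rfloor$. For small $\mu$ we have $1\le k\le\tau$ and $\varepsilon_k\ge2\mu$. Let $\widetilde H$ be obtained from $H_\Lambda$ by removing all bonds that touch a site which is not $k$-regular. Lemma~\ref{lem:cell} gives $\widetilde G(x,t;x,0)\le3\e^{-\varepsilon_k|t|}$ for all $x$ and $t$.

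Let $D$ be a connected component of the graph of positive couplings of $\widetilde H$, and let $x\in D$. In the joint eigenbasis of the $n_y$, the off-diagonal matrix elements of $\widetilde H_D$ are non-positive and each charge sector is irreducible. By the Perron--Frobenius theorem, the lowest state of each sector has strictly positive coefficients. The lowest state at charge $N\ge1$ thus has non-zero overlap with $\e^{\ii N\theta_x}\psi_0$, where $\psi_0$ is the ground state. Lemma~\ref{lem:ineq}(vi) now implies
\[
\widetilde E_D(N)-\widetilde E_D(0)=-\lim_{t\to\infty}\frac1t\ln\big\langle\cos N(\theta_x(t)-\theta_x(0))\big\rangle\ge N\varepsilon_k\,.
\]
The same bound holds at charge $-N$ by symmetry. Summing over the components, we see that the energy gain of $\widetilde H$ at chemical potential $2\mu$ is zero. Hence $\gamma(2\mu)\le2\|H_\Lambda-\widetilde H\|$, which is at most $4dJ_+$ times the number of sites of $\Lambda$ that are not $k$-regular. By \eqref{gain} and \eqref{irregular}, $\rho_\Lambda(\mu)\le C\mu^{-1}\e^{-ckL}$. This is \eqref{upr}.

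Finally, we prove \eqref{upk}. We first use charge conservation to write $\langle N^2\rangle$ as a correlation between opposite points of the time circle. Let
\[
X_x:=\frac{\theta_x(1)-\theta_x(0)}{U_x}\,,\qquad Y_x:=\frac{\theta_x(\beta/2+1)-\theta_x(\beta/2)}{U_x}\,,
\]
where the increments are those of a continuous lift of the path to $\R$. Replacing $-H_\Lambda$ by $-H_\Lambda+\ii\phi N$ adds the drift $\phi$ to every path. We do this with $\phi_1$ on $[0,1]$ and with $\phi_2$ on $[\beta/2,\beta/2+1]$. Since $N$ commutes with $H_\Lambda$, Girsanov's formula gives
\[
\big\langle\e^{\ii(\phi_1+\phi_2)N}\big\rangle=\Big\langle\exp\Big(\phi_1\sum_xX_x+\phi_2\sum_yY_y\Big)\Big\rangle\exp\Big(-(\phi_1^2+\phi_2^2)\sum_x\frac1{2U_x}\Big)\,.
\]
The mixed derivative at zero is
\begin{equation}\label{NN}
\langle N^2\rangle=-\sum_{x,y\in\Lambda}\langle X_xY_y\rangle\,.
\end{equation}

Condition on all paths except $\theta_x$ on the time interval $(0,2)$. The remaining piece is a Brownian bridge on the circle, weighted by a density which is at most $\e^{8dJ_+}$. The heat kernel of the circle is bounded above and below at times $1$ and $2$, uniformly in $U_x\in[U_-,U_+]$. On $[0,1]$ the law of $\theta_x$ therefore has a bounded density with respect to free Brownian motion. In particular, $\langle X_x^2\rangle\le C$, and an increment $\xi$ over a subinterval of length $\delta$ satisfies $\langle\xi^6\rangle\le C\delta^3$.

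Let $1/\delta\in\mathbb N$ and $X^\delta_x:=U_x^{-1}\sum_{i=1}^{1/\delta}\sin\big(\theta_x(i\delta)-\theta_x((i-1)\delta)\big)$. Since $|\xi-\sin\xi|\le|\xi|^3$, we have $\langle(X_x-X^\delta_x)^2\rangle^{1/2}\le C\delta^{1/2}$. The same statements hold for $Y_y$. Let $g_{xy}$ be the supremum of $\E\,G^\beta_\Lambda(x,s;y,t)$ over $s\in[0,1]$ and $t\in[\beta/2,\beta/2+1]$. Lemma~\ref{lem:ineq}(v) yields
\[
\E\,|\langle X_xY_y\rangle|\le C\delta^{-2}g_{xy}+C\delta^{1/2}\,.
\]
Optimizing over $\delta$, we get $\E\,|\langle X_xY_y\rangle|\le Cg_{xy}^{1/5}$. We insert this into \eqref{NN} and set $\tau=\beta/2-1$. For $|x-y|\le\sqrt\tau$ we bound $g_{xy}$ by Theorem~\ref{thm:time}, and otherwise by \eqref{space}. The polynomial prefactors are absorbed by reducing $c$, and \eqref{upk} follows.
\end{proof}

For the lower bounds we need the disorder to permit ordered regions. We say that \emph{grains are possible} if there are $U_*,J_*,q>0$ and $\ell_0$ with the following properties. One has $\P(U_x\le U_*)>0$ and $\P(J_{xy}\ge J_*)>0$. Moreover, the homogeneous model with parameters $U_*$ and $J_*$ satisfies
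\begin{equation}\label{LRO}
\frac1{|Q|^2}\sum_{x,y\in Q}G^\beta_Q(x,0;y,0)\ge q
\end{equation}
for all cubes $Q$ of side $\ell\ge\ell_0$ and all $\ell\le\beta\le\infty$. For $d\ge2$, inequality \eqref{LRO} holds as soon as $J_*\ge C_dU_*$, see Lemma~\ref{lem:LRO}.

\begin{theorem}[Absence of a gap]\label{thm:lower}
Assume that grains are possible. Then the model is gapless. Moreover, there is a constant $C$ such that, for all sufficiently large $t$ and all sufficiently small $T$ and $\mu$,
\begin{equation}
\liminf_\Lambda a_\Lambda(t)\ge\e^{-C\sqrt t}\,,\qquad
\liminf_\Lambda\kappa_\Lambda(T)\ge\e^{-C/\sqrt T}\,,\qquad
\liminf_\Lambda\rho_\Lambda(\mu)\ge\e^{-C/\mu}\,.
\end{equation}
\end{theorem}
\begin{proof}
A cube $Q$ of side $\ell\ge\ell_0$ is a \emph{grain} if $U_x\le U_*$ and $J_{xy}\ge J_*$ throughout $Q$. We cover at least half of $\Lambda$ with disjoint cubes of side $\ell$. The number $\mathcal G$ of grains among them satisfies $\E\,\mathcal G\ge|\Lambda|\e^{-C\ell^d}$.

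We first consider a single grain in isolation, with $\beta\ge\ell$. Let $O_Q:=|Q|^{-1}\sum_{x\in Q}\e^{\ii\theta_x}$ and $g_Q(t):=|Q|^{-2}\sum_{x,y\in Q}G^\beta_Q(x,t;y,0)$. By the spectral theorem, $g_Q(t)=\int\e^{-t\omega}\ud\nu(\omega)$ for $0\le t\le\beta$, with a positive measure $\nu$. Its mass is at least $q$, by \eqref{LRO} and Lemma~\ref{lem:ineq}(i). As in \cite{HL88}, its first moment is a double commutator. Indeed, by particle--hole symmetry,
\[
\int\omega\ud\nu(\omega)=\tfrac12\big\langle[O_Q^*,[H_Q,O_Q]]\big\rangle=\frac1{2|Q|^2}\sum_{x\in Q}U_x\le\frac{U_*}{2\ell^d}\,.
\]
Jensen's inequality gives
\begin{equation}\label{grain}
g_Q(t)\ge q\,\e^{-t\Delta}\,,\qquad\Delta:=\frac{U_*}{2q\ell^d}\,.
\end{equation}

For $\beta=\infty$, the Cauchy--Schwarz inequality shows that the average of $G^\infty_Q(x,t;x,0)$ over $x\in Q$ is at least $g_Q(t)$. By Lemma~\ref{lem:ineq}(i) we obtain $a_\Lambda(t)\ge q\exp(-C\ell^d-t\Delta)$. Choosing $\ell^d$ of order $\sqrt t$ proves the first bound.

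Next, we add one particle to each of $n$ disjoint grains $Q_1,\dots,Q_n\subset\Lambda$. With $\psi_0$ the ground state of the full Hamiltonian $H_\Lambda$, the trial state $\psi:=O_{Q_1}\cdots O_{Q_n}\psi_0$ has charge $n$ and norm at most $1$. The quantity $\langle\psi,\e^{-t(H_\Lambda-E_\Lambda(0))}\psi\rangle$ is an average of correlations as in Lemma~\ref{lem:ineq}(i). It does not increase when all bonds outside the grains are removed, and it then factorizes. Hence
\[
\e^{-t(E_\Lambda(n)-E_\Lambda(0))}\ge\prod_{i=1}^ng_{Q_i}(t)\ge q^n\e^{-nt\Delta}\,.
\]
Letting $t\to\infty$, we find
\begin{equation}\label{trial}
E_\Lambda(n)-E_\Lambda(0)\le n\Delta\,.
\end{equation}
Note that no surface energy appears. Almost surely $\Z^d$ contains grains of every size, so \eqref{trial} with $n=1$ shows that the model is gapless. If $\ell$ is minimal with $\Delta\le\mu/2$, then \eqref{trial} with $n=\mathcal G$ and \eqref{gain} give $N_\Lambda(\mu)\ge\mathcal G/2$. Since $\ell^d\le C/\mu$, this is the third bound.

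It remains to consider $\beta<\infty$. Let $p_N$ be the probability of charge $N$ in the Gibbs state of an isolated grain. The operator $O_Q$ raises the charge by one and has norm at most $1$. H\"older's inequality for traces thus gives
\[
g_Q(\beta/2)\le\sum_{N\in\Z}\sqrt{p_Np_{N+1}}\le2\sqrt{1-p_0}\le2\sqrt{\langle N^2\rangle^\beta_Q}\,.
\]
By Lemma~\ref{lem:ineq}(vii) we may remove all bonds outside the grains, after which the variances of the charges add. Together with \eqref{grain} this yields $\langle N^2\rangle^\beta_\Lambda\ge\frac14\,\mathcal G\,q^2\e^{-\beta\Delta}$. Choosing $\ell^d$ of order $\sqrt\beta$ proves the second bound.
\end{proof}

\begin{theorem}[Existence of the Mott glass]\label{thm:exist}
Let $d\ge2$.
\begin{enumerate}[(1)]
\item Every insulating model in which grains are possible is a Mott glass. For such a model, with either the upper or the lower thermodynamic limit of $\kappa_\Lambda$ and $\rho_\Lambda$,
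\begin{equation}
\kappa(T)=\exp\big(-T^{-1/2+o(1)}\big)\,,\qquad\rho(\mu)=\exp\big(-\mu^{-1+o(1)}\big)\qquad(T,\mu\searrow0)\,.
\end{equation}
\item Start from any insulating model, for instance one with $8dJ_+<U_-$, and let $J_1\ge C_dU_+$. Replace each coupling by $J_1$ with probability $p$, independently. There is a $p_0>0$ such that the resulting model is as in (1) for all $0<p<p_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) combines Theorems~\ref{thm:upper} and~\ref{thm:lower}.

For a single site, $G^\infty_{\{x\}}(x,0;x,t)=\e^{-U_x|t|/2}$. Iterating \eqref{SL} with $S=\{x\}$ gives $G^\infty_\Lambda(x,s;y,t)\le(8dJ_+/U_-)^{|x-y|}$. The model is therefore insulating if $8dJ_+<U_-$.

Now let any insulating model be given, and define the constant $A$ of Lemma~\ref{lem:fs} with $\max\{J_+,J_1\}$ in place of $J_+$. By that lemma there is an $L$ with $\varphi^\infty_L\le1/4$. By \eqref{MS}, $F^\infty_L(0)$ is bounded uniformly in the couplings. It is changed by the replacement with probability at most $pd|B_L(0)|$. Hence $\varphi^\infty_L\le1/2$ for small $p$, and the new model is insulating. For $p>0$, grains are possible with $U_*=U_+$ and $J_*=J_1$ by Lemma~\ref{lem:LRO}.
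\end{proof}

\begin{remark}
The couplings in part (2) may be bounded away from zero. The Mott glass thus occurs on the fully connected lattice, and not only when dilution breaks the array into finite clusters. Theorem~\ref{thm:upper} also shows that this model is never a Bose glass at $\mu=0$, whatever the distribution of the bounded disorder.
\end{remark}

In our last result the cells are the intervals between weak links of a chain.

\begin{theorem}[Weak links in one dimension]\label{thm:links}
Let $d=1$ and $0<\zeta<1$, and assume that $\P(J_{xy}\le w)\ge c_0w^{1/(1-\zeta)}$ for some $c_0>0$ and all small $w$. Suppose that the autocorrelation at an open end satisfies
\begin{equation}\label{end}
\sup_{\ell\ge1}\E\,G^\infty_{\{1,\dots,\ell\}}(1,t;1,0)\le Ct^{-\eta}\,,\qquad t\ge1\,,
\end{equation}
for some $\eta>\zeta$. Then the model is insulating.
\end{theorem}
\begin{proof}
We may assume $\eta<1$. Let $\delta:=(\eta-\zeta)/6$, let $n$ be large, and set $w:=(c_0n)^{-(1-\zeta)}$, so that $\P(J_{xy}\le w)\ge1/n$. We mark the bonds with $J_{xy}\le w$ independently, with a probability chosen such that each bond of $\Z$ is marked with probability $1/n$. The marked bonds cut the chain into intervals. The complete intervals to the right of the origin, together with the disorder inside them, are i.i.d. For an interval $I$ with end points $u$ and $u'$ let
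\[
K(I):=2w\int\big(G^\infty_I(u,t;u,0)+G^\infty_I(u',t;u',0)\big)\ud t\,.
\]
We drop the condition that the inner bonds are unmarked and keep the probability $1/n$ that the last bond is marked. We use \eqref{end} for $|t|\le n^{1+2\delta}$ and \eqref{MS} beyond. This gives
\[
\E\big[K(I);\,|I|\le n^{1+\delta}\big]\le C\,n^{\delta}\,w\,n^{1-\eta+2\delta}\le Cn^{-3\delta}\,.
\]
We call $I$ good if $K(I)\le n^{-\delta}$. As $\P(|I|>n^{1+\delta})\le C\exp(-n^\delta)$, an interval is good with probability at least $1-n^{-\delta}$ for large $n$.

Fix an integer $r>14/\delta$ and let $L:=n^2$. We group the first $r(2r+1)$ complete intervals into $r$ runs of $2r+1$ consecutive intervals. Except on an event of probability $Cn^{-\delta r}$, all these intervals lie strictly between $0$ and $L$, and one run consists of good intervals only. Assume that this is the case.

For fixed $t$ let $h(v):=\sup_sG^\infty_{B_L(0)}(v,s;L,t)\le1$. By the Cauchy--Schwarz inequality, $G^\infty_I(u,t;u',0)$ is at most the mean of the two autocorrelations appearing in $K(I)$. If $v$ is an end point of an interval $I=\{u,\dots,u'\}$ of the good run, then \eqref{SL} with $S=I$ therefore gives
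\[
h(v)\le n^{-\delta}\max\{h(u-1),h(u'+1)\}\,.
\]
The sites $u-1$ and $u'+1$ are end points of the neighboring intervals. After $r$ iterations, $h(v_0)\le n^{-\delta r}$ for the left end point $v_0$ of the middle interval of the run. Now \eqref{SL} with $S=\{-L,\dots,v_0-1\}$ and \eqref{MS} give $G^\infty_{B_L(0)}(0,0;L,t)\le Cn^{2-\delta r}$.

Hence $\E\,G^\infty_{B_L(0)}(0,0;\pm L,t)\le Cn^{2-\delta r}$ for all $t$. Taking the geometric mean with \eqref{MS} and integrating, we obtain $\varphi^\infty_L\le Cn^{7-\delta r/2}$. This is less than $1$ for large $n$, and Lemma~\ref{lem:fs} applies.
\end{proof}

\begin{remark}
In a Luttinger liquid with parameter $K$, the autocorrelation at an open end decays like $t^{-1/K}$. In this language Theorem~\ref{thm:links} says that a superfluid must have $K\ge1/\zeta$, as predicted in \cite{PPS14,YPPS16}. For $\zeta<1/2$ it excludes the Kosterlitz--Thouless value $K=2$. We do not prove that a superfluid phase exists for these distributions, or that equality holds at its boundary.
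\end{remark}

\appendix
\section{Notation}\label{app:notation}
For $x\in\Z^d$ we write $|x|$ for the maximum norm, and $B_L(x):=\{y:|y-x|\le L\}$. For a finite set $S$, $|S|$ is its cardinality and $\partial S$ is the set of pairs $(u,v)$ of nearest neighbors with $u\in S$ and $v\notin S$. For times, $|s-t|$ is the distance on $\R/\beta\Z$, or on $\R$ if $\beta=\infty$. Time integrals extend over this whole circle or line. The symbols $\P$ and $\E$ refer to the disorder. The constants $c,C>0$ may change from line to line. They depend on $d$, on the distribution of the disorder and on the constants in the hypotheses, but never on $\Lambda$, $\beta$, $\mu$ or $\tau$.

\section{On the connection to the results of \cite{KP92}}\label{app:KP}
Klein and Perez consider a constant coupling $J$ and i.i.d.\ charging energies with $\E\,U_x^{-\delta}<\infty$ for some $\delta>0$. They prove by a multiscale analysis that, for small $J$, the ground-state correlation decays exponentially in space almost surely. We owe to their paper the approach through classical plane rotators in one more dimension and their correlation inequalities. Their assumption allows arbitrarily small charging energies, which ours does not.

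Spatial decay is shared by all three types of insulator, so it does not identify the phase. In the present paper it is the hypothesis of Theorem~\ref{thm:upper}. The new statements are the bounds on the compressibility, the equation of state and the averaged autocorrelation, their validity in the whole insulating phase, and the lower bounds. The doubling argument in Lemma~\ref{lem:fs} is a disordered version of the finite-size criterion of Simon and Lieb \cite{Si80,Li80}. The exponents, and the choice of the grain size in Theorem~\ref{thm:lower}, are those of the heuristic argument in \cite{RH07}.

\section{Miscellaneous results}\label{app:misc}
By the Trotter formula, the path measure at $\beta<\infty$ is the limit as $\delta\to0$ of the classical plane rotator model on $\Lambda\times(\delta\Z/\beta\Z)$. Its couplings are $\delta J_{xy}$ in the spatial directions and $(\delta U_x)^{-1}$ in the time direction, see \cite{DLP79,KP92}. We prove each inequality for this classical ferromagnet. We then let $\delta\to0$ and, where needed, $\beta\to\infty$.

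\begin{proof}[Proof of Lemma~\ref{lem:ineq}]
(i) These are Ginibre's inequalities \cite{Gi70}, which hold on every finite graph. Identifying two sites means joining them by an infinite coupling.

(iii) We use the complex shift of McBryan and Spencer \cite{MS77}, replacing $\theta_u(r)$ by $\theta_u(r)+\ii b(r)$ for all $u\in\Lambda$ at once. The spatial terms are unchanged. Bounding the integrand by its modulus gives, in the limit $\delta\to0$,
\[
G^\beta_\Lambda(x,s;y,t)\le\exp\Big(-(b(s)-b(t))+\frac{|\Lambda|}{2U_-}\int b'(r)^2\ud r\Big)\,.
\]
We take $b$ linear on both arcs between $s$ and $t$, with $b(s)-b(t)=\alpha:=U_-|s-t|/(2|\Lambda|)$. Then $\int(b')^2\le2\alpha^2/|s-t|$, and the exponent is at most $-\alpha/2$.

(ii) The inequality of Lieb and Rivasseau \cite{Li80,Ri80} reads as follows. Let $D$ be a set of vertices of a finite graph with $a\in D$ and $b\notin D$, and let $D'$ be the set of vertices of $D$ that have a neighbor outside $D$. Then
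\begin{equation}\label{LR}
G(a;b)\le\sum_{c\in D'}G_D(a;c)\,G(c;b)\,.
\end{equation}
If $b\in D$, we attach a pendant vertex to $b$ and obtain \eqref{LR} with $b$ added to $D'$. For each bond from $(u,r)$ to $(v,r)$ with $(u,v)\in\partial S$, we move its outer end to a new vertex $c$, which is tied to $(v,r)$ by an infinite coupling. Let $D$ consist of the new vertices and of all $(u,r)$ with $u\in S$. Within $D$, each new vertex is pendant, so $G_D(a;c)\le\delta J_{uv}\,G_S(a;u,r)$. Now \eqref{LR} becomes \eqref{SL} as $\delta\to0$.

(iv) We apply \eqref{LR} with $D=\Lambda\times[-\beta/3,\beta/3]$. By Ginibre's inequality $G_D$ increases with the time interval, and its limit is $G^\infty_\Lambda$. The $2|\Lambda|$ terms at the two ends of the interval are bounded by (iii).

(v) The left side is a sum of four terms of the form $\pm\langle\sin\theta_a\cos\theta_{a'}\sin\theta_b\cos\theta_{b'}\rangle$. Given all cosines, the signs of the sines form a ferromagnetic Ising model. The conditional expectation of $\sin\theta_a\sin\theta_b$ is thus non-negative. The term is therefore at most $\langle\sin\theta_a\sin\theta_b\rangle=G(a;b)/2$ in absolute value.

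(vi) This is the Gaussian inequality, and we follow the argument of Brydges, Fr\"ohlich and Spencer \cite{BFS82}. We replace each rotator by $z_u\in\mathbb C$ with weight $f(|z_u|^2)$, where $f(r)=\exp(-\lambda(r-1)^2)$, and let $\lambda\to\infty$ at the end. Their random walk representation states that, for polynomials $P$ in $z$ and $\bar z$,
\[
\langle z_aP\rangle=\sum_c\int\big\langle\partial P/\partial\bar z_c\big\rangle_\sigma\ud\nu_{ac}(\sigma)\,.
\]
Here the $\nu_{ac}$ are positive measures on families $\sigma=(\sigma_u)$ of non-negative numbers and do not depend on $P$. The state $\langle\cdot\rangle_\sigma$ has the weights $f(|z_u|^2+\sigma_u)$. The choice $P=\bar z_c$ shows that $\nu_{ac}$ has mass $\langle z_a\bar z_c\rangle$. Since $f(r+\sigma_u)$ is proportional to $f(r)\e^{-2\lambda\sigma_ur}$, Ginibre's inequality shows that expectations of monomials are non-increasing in $\sigma$. With $P=z_a^{N-1}\bar z_b^N$ we obtain
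\[
\langle z_a^N\bar z_b^N\rangle\le N\,\langle z_a\bar z_b\rangle\,\langle z_a^{N-1}\bar z_b^{N-1}\rangle\,,
\]
and the claim follows by induction.

(vii) The expectation $\langle\cos\phi N\rangle$ is the limit of $Z(\phi)/Z(0)$, where $Z(\phi)$ is the classical partition function with a phase $\phi$ inserted into the time-like bonds of one layer. The inequality of Messager, Miracle-Sol\'e and Pfister \cite{MMP78} states that inserting phases cannot increase the expectation of $\cos(\theta_a-\theta_b)$. Hence $\ln(Z(\phi)/Z(0))$ is non-increasing in every spatial coupling. Expanding to second order in $\phi$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:LRO}
For $d\ge2$ there is a constant $C_d$ such that \eqref{LRO} holds with $q=1/2$ and some $\ell_0$ whenever $J_*\ge C_dU_*$.
\end{lemma}
\begin{proof}
We consider the homogeneous model on the torus $\mathbb T=(\Z/2\ell\Z)^d$ with $U=2^dU_*$ and $J=2^{-d}J_*$. Let $e(k):=2\sum_i(1-\cos k_i)$. The infrared bound \cite{FSS76,DLP79} states that the space-time Fourier transform of $G^\beta_{\mathbb T}$ is at most $2/(Je(k)+\omega^2/U)$ for $k\neq0$. Summing over the frequencies $\omega\in2\pi\Z/\beta$ and using $G^\beta_{\mathbb T}(x,0;x,0)=1$, we get
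\[
1-\frac1{|\mathbb T|^2}\sum_{x,y}G^\beta_{\mathbb T}(x,0;y,0)\le\frac1{|\mathbb T|}\sum_{k\ne0}\Big(\sqrt{\frac U{Je(k)}}+\frac2{\beta Je(k)}\Big)\le C\sqrt{\frac UJ}+\frac{C\ln\ell}{\beta J}\,,
\]
where $C$ depends only on $d$. If $C_d$ and $\ell$ are large and $\beta\ge\ell$, the right side is at most $1/2$.

We now identify all sites of $\mathbb T$ that are related by the reflections $x_i\mapsto2\ell-1-x_i$. This folds the torus onto a cube $Q$ of side $\ell$, and each site and each bond of $Q$ has $2^d$ preimages. The result is the model on $Q$ with parameters $U_*$ and $J_*$. By Lemma~\ref{lem:ineq}(i) the correlations have not decreased.
\end{proof}

\end{document}
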